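\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bh}{\mathcal{B(H)}}
\newcommand{\bk}{\mathcal{B(K)}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Equality in DPI]{A short proof of the equality conditions in the Data
Processing Inequality for $\alpha$-$z$ R\'enyi relative entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang gave algebraic conditions for equality in the Data Processing Inequality
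(DPI) for the $\alpha$-$z$ R\'enyi relative entropies. We derive them from the
Cauchy--Schwarz inequality and the maximum principle on a strip. No variational
formula, convexity theorem or recovery theorem is used, and DPI itself comes out
of the same computation. Zhang's two sufficient conditions turn out to be one
and the same identity. We show that this identity characterizes equality in the
whole range of DPI except at $(\alpha,z)=(2,1)$. At that point one implication
of the original theorem is false, as a qubit example shows.
\end{abstract}

\maketitle

\section{Introduction}

A measure of the distinguishability of two quantum states should not increase
when both states pass through the same quantum channel. This requirement is the
Data Processing Inequality (DPI). Its basic instance is
$D(\E(\rho)\|\E(\sigma))\le D(\rho\|\sigma)$ for the Umegaki relative entropy
$D(\rho\|\sigma)=\tr[\rho(\log\rho-\log\sigma)]$. Throughout, $\rho,\sigma$ are
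faithful states on a finite-dimensional Hilbert space and $\E$ is a quantum
channel.

We study the \emph{$\alpha$-$z$ R\'enyi relative entropies} \cite{AD15}
\[
D_{\alpha,z}(\rho\|\sigma):=\frac{1}{\alpha-1}\log
\tr\bigl(\rho^{\frac p2}\sigma^{q}\rho^{\frac p2}\bigr)^{z},
\qquad p:=\frac{\alpha}{z},\quad q:=\frac{1-\alpha}{z},
\]
where $\alpha\neq1$ and $z>0$. The choices $z=1$ and $z=\alpha$ give the Petz
and the sandwiched R\'enyi relative entropies. Zhang determined when they
satisfy DPI. We state his result in terms of $p$ and $q$, noting that
$p+q=1/z>0$.

\begin{thm}[{\cite[Theorem 1.2]{Zhang20CFL}}]\label{thm:DPI}
The inequality
\begin{equation}\label{eq:DPI}
D_{\alpha,z}(\E(\rho)\|\E(\sigma))\le D_{\alpha,z}(\rho\|\sigma)
\end{equation}
holds for all $\rho,\sigma,\E$ exactly in the following two cases:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $0<p,q\le1$, that is, $0<\alpha<1$ and $z\ge\max\{\alpha,1-\alpha\}$;
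\item $1\le p\le2$ and $-1\le q<0$, that is, $\alpha>1$ and
$\max\{\frac\alpha2,\alpha-1\}\le z\le\alpha$.
\end{enumerate}
\end{thm}

The study of equality in DPI goes back to Petz \cite{Petz86,Petz88}, who showed
that a channel preserves $D(\rho\|\sigma)$ precisely when another channel undoes
it on $\rho$ and $\sigma$. For $z=\alpha$, Leditzky, Rouz\'e and Datta
\cite{LRD17} characterized equality by an operator identity. Zhang
\cite[Theorem 1.2]{Zhang20eq} treated the whole range of
Theorem~\ref{thm:DPI}; see \cite{Chehade20} for different conditions on part of
that range. Zhang's proof averages a dilation of $\E$ over the Heisenberg--Weyl
group, applies the theorems of Lieb \cite{Lieb73} and Ando \cite{Ando79}, and
follows the optimizers through two nested variational formulas. The uniqueness
of these optimizers requires solving a system of matrix equations.

Other approaches have appeared since. Wang and Wilming \cite{WW20} treat
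$z=\alpha$ by a variational formula and the operator Jensen inequality. Cree and
Sorce \cite{CS20} take DPI as given and differentiate it at a point of equality.
This recovers the identity of \cite{LRD17}, but for general $(\alpha,z)$ it
leads to more complicated equations than Zhang's. Hiai and Jen\v cov\'a
\cite{HJ24} prove that equality implies the existence of a recovery map, even
for von Neumann algebras, in a region that omits $\alpha=z=\frac12$ and the line
$\alpha=z+1$. They combine variational formulas with contractions and
conditional expectations on noncommutative $L^p$-spaces. Their result was
extended to positive maps in \cite{vLW26,JvL26}.

Here we prove Zhang's theorem directly. We write one of the two traces compared
in \eqref{eq:DPI} as the inner product of two vectors, each of which is a value
of an entire function. The three-lines theorem bounds the norms of these
vectors. Equality in DPI then forces the vectors to coincide and, away from two
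corner values of $(p,q)$, forces one of the functions to be constant. The
equality conditions are read off by evaluating that function at three points.

The precise statement is as follows.

\begin{thm}\label{thm:main}
Let $(\alpha,z)$ satisfy \textup{(I)} or \textup{(II)}. Let $\rho,\sigma\in\bh$
be faithful states and let $\E:\bh\to\bk$ be a quantum channel. Define
\begin{equation}\label{eq:x}
x:=\rho^{-\frac p2}\bigl(\rho^{\frac p2}\sigma^q\rho^{\frac p2}\bigr)^{\frac{p}{p+q}}\rho^{-\frac p2}
=\sigma^{\frac q2}\bigl(\sigma^{\frac q2}\rho^p\sigma^{\frac q2}\bigr)^{-\frac{q}{p+q}}\sigma^{\frac q2},
\end{equation}
and define $y$ by the same formula with $\E(\rho),\E(\sigma)$ in place of
$\rho,\sigma$. Consider the conditions
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=3pt]
\item $D_{\alpha,z}(\E(\rho)\|\E(\sigma))=D_{\alpha,z}(\rho\|\sigma)$;
\item $x=\E^\dagger(y)$;
\item $\E\bigl[(x^{\frac12}\rho^px^{\frac12})^{\frac1p}\bigr]
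=\bigl(y^{\frac12}\E(\rho)^py^{\frac12}\bigr)^{\frac1p}$;
\item $\E\bigl[(x^{-\frac12}\sigma^qx^{-\frac12})^{\frac1q}\bigr]
=\bigl(y^{-\frac12}\E(\sigma)^qy^{-\frac12}\bigr)^{\frac1q}$.
\end{enumerate}
Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(3)} and \textup{(4)} are the same identity, and it implies
\textup{(1)};
\item \textup{(1)} implies \textup{(2)}, and the converse holds if $\alpha=z$;
\item if $(\alpha,z)\ne(2,1)$, then \textup{(1)} implies \textup{(3)} and
\textup{(4)};
\item if $(\alpha,z)=(2,1)$, there are $\rho,\sigma,\E$ for which \textup{(1)}
holds and \textup{(3)} fails.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:compare}
Theorem 1.2 of \cite{Zhang20eq} asserts that each of (3) and (4) implies (1),
that (ii) holds, that $(1)\Rightarrow(3)$ if $p\ne1$, and that
$(1)\Rightarrow(4)$ if $q\ne\pm1$. The third assertion includes the point
$(\alpha,z)=(2,1)$, where $(p,q)=(2,-1)$. By (iv) it is false at this point.
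(The argument in \cite{Zhang20eq} applies a uniqueness lemma for invertible
matrices to dilated states that are singular.) Theorem~\ref{thm:main} contains
every other case of every assertion, and it removes the restrictions $p\neq1$
and $q\ne\pm1$ everywhere else. Part (i) also gives the direct proof of
$(3)\Leftrightarrow(4)$ requested in \cite[Remark 1.4]{Zhang20eq}.
\end{rem}

\begin{rem}
Interpolation is a familiar tool in this subject. Beigi \cite{Beigi13} used it
to prove DPI for $z=\alpha>1$, and Berta, Scholz and Tomamichel \cite{BST18}
applied it to the Stinespring isometry. Analytic families of the same shape as
\eqref{eq:F} below occur in the work of Wilde \cite{Wilde15} and of Dupuis and
Wilde \cite{DW16}. Jen\v cov\'a \cite{Jen17} used the maximum principle to
analyze equality for $z=\alpha>1$. The ingredients added here are
Lemma~\ref{lem:same} and the pairings \eqref{eq:pair1} and \eqref{eq:pair2},
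which reduce the whole two-parameter problem to the Cauchy--Schwarz inequality.
The example in (iv) is a minimal reverse test in the sense of Matsumoto
\cite{Mat13}. Such channels are known to preserve $D_{2,1}$ without being
reversible; see \cite[Section 4.2]{HM17}.
\end{rem}

Section~\ref{sect:lemmas} contains two lemmas, and Section~\ref{sect:proof}
deduces Theorem~\ref{thm:main} from them. Theorem~\ref{thm:DPI} is not used.

\medskip

\textbf{Notations}. All Hilbert spaces are finite-dimensional, and $\bh^{++}$ is
the set of positive invertible operators on $\h$. For operators between two
Hilbert spaces we put $\langle X,Y\rangle:=\tr(X^*Y)$ and
$\|X\|^2:=\langle X,X\rangle$. A quantum channel $\E$ is a completely positive
trace-preserving map, and $\E^\dagger$ is its adjoint for this inner product.
Since $\rho$ and $\sigma$ are faithful, $\E(\rho)$ and $\E(\sigma)$ have the
same support as $\E(\un)$, and every $\E(X)$ is supported there. We replace $\K$
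by this support, so that $\E$ maps $\bh^{++}$ into $\bk^{++}$.

By Stinespring's theorem \cite{Sti55} there is an isometry
$V:\h\to\K\otimes\h'$ such that
\begin{equation}\label{eq:V}
\E(X)=\tr_2(VXV^*),\qquad \E^\dagger(Y)=V^*YV.
\end{equation}
Here $\tr_2$ is the partial trace over $\h'$. An operator $Y\in\bk$ acting on
$\K\otimes\h'$ always means $Y\otimes\un$.

\section{Two lemmas}\label{sect:lemmas}

Note that $\frac{p}{p+q}=\alpha$. The two expressions in \eqref{eq:x} agree
because $(TT^*)^\alpha=T(T^*T)^{\alpha-1}T^*$ for
$T=\rho^{\frac p2}\sigma^{\frac q2}$. We only use the first one.

\begin{lem}\label{lem:same}
The operators $(x^{\frac12}\rho^px^{\frac12})^{\frac1p}$ and
$(x^{-\frac12}\sigma^qx^{-\frac12})^{\frac1q}$ are equal, and their trace is
$\tr(\rho^{\frac p2}\sigma^q\rho^{\frac p2})^z$.
\end{lem}

\begin{proof}
Put $M:=\rho^{\frac p2}\sigma^q\rho^{\frac p2}$. By \eqref{eq:x} we have
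$\rho^{\frac p2}x\rho^{\frac p2}=M^\alpha$, so
$u:=M^{-\frac\alpha2}\rho^{\frac p2}x^{\frac12}$ is unitary. From
$\rho^{\frac p2}x^{\frac12}=M^{\frac\alpha2}u$ and
$x^{-\frac12}=u^*M^{-\frac\alpha2}\rho^{\frac p2}$ we get
\[
x^{\frac12}\rho^px^{\frac12}=u^*M^{\alpha}u,\qquad
x^{-\frac12}\sigma^qx^{-\frac12}=u^*M^{1-\alpha}u.
\]
Since $\alpha=pz$ and $1-\alpha=qz$, both operators in the statement equal
$u^*M^zu$.
\end{proof}

The second lemma uses the three-lines theorem \cite[Theorem 12.8]{Rudin} in the
following form. If an entire function $f$ is bounded on the strip
$0\le\re s\le1$, and $|f|\le m_j$ on the line $\re s=j$ for $j=0,1$, then
$|f(s)|\le m_0^{1-\re s}m_1^{\re s}$ on the strip.

\begin{lem}\label{lem:strip}
Let $r\neq0$ be real, let $\omega,h\in\bh^{++}$ and $k\in\bk^{++}$, and put
\[
a:=(h\omega^rh)^{\frac1r},\qquad b:=(k\,\E(\omega)^rk)^{\frac1r}.
\]
For $s\in\mathbb C$ define
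\begin{equation}\label{eq:F}
F(s):=G(s)^{-1}\,V\,C(s)\,a^{\frac12},\qquad\text{where}\quad
\begin{cases}
C(s):=\omega^{\frac{s+r}2}\,h\,a^{-\frac{s+r}2},\\[2pt]
G(s):=\E(\omega)^{\frac{s+r}2}\,k\,b^{-\frac{s+r}2}.
\end{cases}
\end{equation}
Then:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=3pt]
\item $F(r)=kVh^{-1}a^{\frac12}$ and $F(-r)=k^{-1}Vh\,a^{\frac12}$;
\item $F(s)^*F(s)=a$ if $\re s=0$, and $\tr_2[F(s)F(s)^*]=b$ if $\re s=1$;
\item $\|F(s)\|^2\le(\tr a)^{1-\re s}(\tr b)^{\re s}$ if $0\le\re s\le1$;
\item if $\|F(\theta)\|^2=\tr a=\tr b$ for some $\theta\in(0,1)$, then $F$ is
constant on $\mathbb C$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $C(-r)=h$. Since $a^{-r}=h^{-1}\omega^{-r}h^{-1}$, we also have
$C(r)=h^{-1}$. In the same way $G(-r)=k$ and $G(r)=k^{-1}$.

(b) The operator $C(0)$ is unitary, because
$C(0)^*C(0)=a^{-\frac r2}h\omega^rh\,a^{-\frac r2}=\un$. Hence
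$C(it)=\omega^{\frac{it}2}C(0)a^{-\frac{it}2}$ is unitary for real $t$, and
likewise $G(it)$. As $V$ is an isometry, $F(it)^*F(it)=a$. Next,
\[
F(1+it)=b^{\frac12}G(it)^*\,\E(\omega)^{-\frac12}\,V\,\omega^{\frac12}C(it).
\]
Since $\tr_2(V\omega V^*)=\E(\omega)$, this gives
\[
\tr_2[F(1+it)F(1+it)^*]
=b^{\frac12}G(it)^*\,\E(\omega)^{-\frac12}\E(\omega)\E(\omega)^{-\frac12}\,G(it)\,b^{\frac12}=b.
\]

(c) The matrix entries of $F$ are finite linear combinations of functions
$e^{\lambda s}$ with $\lambda$ real, so $F$ is entire and bounded on the strip.
By (b), $\|F\|^2$ equals $\tr a$ on the left edge and $\tr b$ on the right edge.
Apply the three-lines theorem to $\langle Z,F(\cdot)\rangle$ and take the
supremum over $\|Z\|=1$.

(d) Let $N$ be the common value. By (c), the entire function
$f(s):=\langle F(\theta),F(s)\rangle$ satisfies $|f|\le N=f(\theta)$ on the
strip. By the maximum modulus principle, $f\equiv N$. Therefore
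\[
\|F(s)-F(\theta)\|^2=\|F(s)\|^2-N\le0
\]
on the strip. So $F$ is constant there, and hence on $\mathbb C$.
\end{proof}

\section{Proof of the main result}\label{sect:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma~\ref{lem:same} to $(\rho,\sigma)$ and to $(\E(\rho),\E(\sigma))$,
and put
\begin{align*}
a&:=(x^{\frac12}\rho^px^{\frac12})^{\frac1p}
   =(x^{-\frac12}\sigma^qx^{-\frac12})^{\frac1q},\\
b&:=(y^{\frac12}\E(\rho)^py^{\frac12})^{\frac1p}
   =(y^{-\frac12}\E(\sigma)^qy^{-\frac12})^{\frac1q}.
\end{align*}
By the same lemma, condition (1) says that $\tr a=\tr b$.

\smallskip

(i) Both (3) and (4) say that $\E(a)=b$. Taking traces gives (1).

\smallskip

(ii) and (iii). If $\alpha=z$, then $p=1$, and (2) implies (1) because
\[
\tr a=\tr(\rho x)=\tr[\rho\,\E^\dagger(y)]=\tr[\E(\rho)y]=\tr b.
\]

For the remaining implications, let $\xi$ and $\eta$ be the functions $F$ of
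Lemma~\ref{lem:strip} for
\[
(r,\omega,h,k)=(p,\rho,x^{\frac12},y^{\frac12})
\quad\text{and}\quad
(r,\omega,h,k)=(q,\sigma,x^{-\frac12},y^{-\frac12}),
\]
respectively. In both cases the operators $a,b$ of that lemma are the ones just
defined. By Lemma~\ref{lem:strip}(a),
\begin{equation}\label{eq:PQ}
\begin{aligned}
\xi(p)=\eta(-q)&=y^{\frac12}Vx^{-\frac12}a^{\frac12}=:P,\\
\xi(-p)=\eta(q)&=y^{-\frac12}Vx^{\frac12}a^{\frac12}=:Q,
\end{aligned}
\end{equation}
and directly from \eqref{eq:F},
\[
\xi(2-p)=b\,y^{-\frac12}\E(\rho)^{-1}V\rho\,x^{\frac12}a^{-\frac12}.
\]
Using $V^*V=\un$, cyclicity of the trace and \eqref{eq:V}, we obtain
\begin{align}
\langle\eta(q),\xi(p)\rangle
&=\tr\bigl[a^{\frac12}x^{\frac12}V^*Vx^{-\frac12}a^{\frac12}\bigr]=\tr a,
\label{eq:pair1}\\
\langle\eta(-q),\xi(2-p)\rangle
&=\tr\bigl[y^{\frac12}b\,y^{-\frac12}\E(\rho)^{-1}\,V\rho V^*\bigr]
=\tr\bigl[y^{\frac12}b\,y^{-\frac12}\bigr]=\tr b.
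\label{eq:pair2}
\end{align}

Now assume (1), and put $N:=\tr a=\tr b$. Let $(s,t):=(p,q)$ in case (I) and
$(s,t):=(2-p,-q)$ in case (II). In either case $s,t\in[0,1]$, so
$\|\xi(s)\|^2\le N$ and $\|\eta(t)\|^2\le N$ by Lemma~\ref{lem:strip}(c). On the
other hand, $\langle\eta(t),\xi(s)\rangle=N$ by \eqref{eq:pair1} or
\eqref{eq:pair2}. The equality case of the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\xi(s)=\eta(t),\qquad\|\xi(s)\|^2=\|\eta(t)\|^2=N.
\end{equation}

Suppose first that $(p,q)\ne(2,-1)$, that is, $(\alpha,z)\neq(2,1)$. We claim
that
\begin{equation}\label{eq:claim}
P=Q\qquad\text{and}\qquad\tr_2(PP^*)=b.
\end{equation}
If $s$ or $t$ lies in $(0,1)$, then $\xi$ or $\eta$ is constant by
\eqref{eq:CS} and Lemma~\ref{lem:strip}(d). By \eqref{eq:PQ}, this constant
equals both $P$ and $Q$. It is also the value of the function at $1$, so
\eqref{eq:claim} follows from Lemma~\ref{lem:strip}(b). Otherwise $|q|=1$ and
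$p\in\{1,2\}$. As $p+q>0$, the only remaining possibility is $p=q=1$. Then
\eqref{eq:CS} reads $P=\xi(1)=\eta(1)=Q$, and \eqref{eq:claim} again follows
from Lemma~\ref{lem:strip}(b).

The identity $P=Q$ means that $yV=Vx$. Multiplying on the left by $V^*$ gives
(2). Moreover, $g(y)V=Vg(x)$ for every polynomial $g$, and hence
$y^{\frac12}V=Vx^{\frac12}$. Thus $P=Va^{\frac12}$, and the second half of
\eqref{eq:claim} says that $\E(a)=b$. This is (3) and (4).

Finally, if $(p,q)=(2,-1)$, then \eqref{eq:CS} reads $\xi(0)=\eta(1)=P$. So
$P^*P=a$ by Lemma~\ref{lem:strip}(b). This means that
$x^{-\frac12}V^*yVx^{-\frac12}=\un$, which is (2).

\smallskip

(iv) For $(p,q)=(2,-1)$ we have $x=\sigma^{-1}\rho^2\sigma^{-1}$ and
$a=x^{\frac12}\sigma x^{\frac12}$, with the analogous formulas for $y$ and $b$.
On $\h=\K=\mathbb C^2$ take
\[
\rho=\frac13\mat1002,\qquad\sigma=\frac12\mat1001,\qquad
\E(X)=X_{11}\mat1000+\frac{X_{22}}2\mat1111.
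\]
The map $\E$ measures in the standard basis and then prepares a pure state, so
it is a channel. We find
\[
a=\frac29\mat1004,\qquad
\E(\rho)=\frac13\mat2111,\qquad
\E(\sigma)=\frac14\mat3111,
\]
\[
\E(\rho)\E(\sigma)^{-1}=\frac23\mat1102,\qquad
y=\frac49\mat1115,\qquad
y^{\frac12}=\frac{2}{3\sqrt{10}}\mat3117.
\]
Consequently
\[
b=y^{\frac12}\E(\sigma)y^{\frac12}=\frac1{45}\mat{17}{19}{19}{33},
\qquad\text{whereas}\qquad
\E(a)=\frac1{45}\mat{30}{20}{20}{20}.
\]
Thus $\tr a=\tr b=\frac{10}9$ and $\E(a)\ne b$. So (1) holds and (3) fails.
\end{proof}

\begin{rem}
The same computation proves the inequality \eqref{eq:DPI}. Without assuming (1),
the Cauchy--Schwarz inequality and Lemma~\ref{lem:strip}(c) give
\[
\langle\eta(t),\xi(s)\rangle\le(\tr a)^{1-\theta}(\tr b)^{\theta},
\qquad\theta:=\frac{s+t}2.
\]
In case (I) the left side is $\tr a$ and $\theta>0$, so $\tr a\le\tr b$. In case
(II) it is $\tr b$ and $\theta<1$, so $\tr b\le\tr a$. In both cases this is
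\eqref{eq:DPI}.
\end{rem}

\end{document}
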